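# Slices and Masks: Tight Bounds for $\ell_p$ Heavy Hitters with Bounded Deletions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study $\ell_p$ heavy hitters in a one-pass stream whose deletions shrink the $\ell_p$ norm by a factor of at most $\alpha$. Jayaram and Woodruff [PODS'18] showed that for $p=1$ this promise replaces one $\log n$ factor of the turnstile space bound by roughly $\log\alpha$. They asked whether the same is possible for $p=2$.

We show that it is not. Finding the $(\varepsilon,\ell_2)$-heavy hitters requires $\Omega(\varepsilon^{-2}\min\{\alpha^2,\log^2 n\})$ bits, so CountSketch is optimal as soon as $\alpha\ge\log n$. Its optimality was previously known only for polynomially large $\alpha$.

We also show that $p=2$ is the exact point of failure. For every fixed $p\in[1,2)$, we give an algorithm using $O(\varepsilon^{-p}\log n\log(\alpha\log n/\varepsilon))$ bits, which is optimal for $\alpha\ge(\log n)/\varepsilon$.

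## 1 Introduction

In the *turnstile* streaming model, a vector $f\in\mathbb Z^n$ starts at zero and receives updates $(i,\pm1)$. An algorithm with little memory sees each update once. If all signs are positive, the stream is *insertion-only*. A basic task is to find the $(\varepsilon,\ell_p)$-*heavy hitters*, the coordinates with $|f_i|\ge\varepsilon\|f\|_p$. This task underlies moment estimation, sampling and sparse recovery, and $p=2$ is the largest exponent for which polylogarithmic space suffices.

The two extremes are well understood. For constant $\varepsilon$ and $1\le p\le2$, the space complexity is $\Theta(\log^2n)$ bits in turnstile streams [CCF04, JST11] and $\Theta(\log n)$ bits in insertion-only streams [BCI+17]. The turnstile lower bound, however, relies on streams that delete all but a polynomially small fraction of what they insert.

**Bounded Deletions.** Jayaram and Woodruff [JW18] introduced a model between these extremes. Let $g_i$ be the total number of updates to coordinate $i$, of either sign. A stream has the $\ell_p$ *$\alpha$-property* if $\|g\|_p\le\alpha\|f\|_p$ at its end. For $p=1$ they find the heavy hitters in $O(\varepsilon^{-1}\log n\log(\alpha\log n/\varepsilon))$ bits. For every $p\ge1$ they prove a lower bound of $\Omega(\varepsilon^{-p}\log(\varepsilon^pn)\log\alpha)$ bits.

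For $p=2$, they observed that an insertion-only algorithm with accuracy about $\varepsilon/\alpha$ gives $O(\alpha^2\log\alpha\log n)$ bits for constant $\varepsilon$. They left open the following question.

> *Question 1: Can $\ell_2$ heavy hitters be found in $o(\log^2 n)$ bits with only a logarithmic dependence on $\alpha$?*

**Intermediate Norms.** Their $\ell_1$ algorithm samples individual updates. This is too noisy for any $p>1$, because an $\ell_p$ heavy hitter may account for a polynomially small fraction of the stream. This raises a second question.

> *Question 2: For which $p>1$ is a logarithmic dependence on $\alpha$ possible?*

### 1.1 Our Contributions

We answer both questions.

**A Lower Bound for $p=2$.** Our main result answers Question 1 in the negative. It holds even under the *strong* $\alpha$-property, which requires $g_i\le\alpha|f_i|$ for every $i$ and implies the $\ell_p$ $\alpha$-property for all $p$.

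**Theorem 1 (Lower bound for $\ell_2$).** *Let $\alpha\ge1$ and $n^{-0.49}\le\varepsilon\le1/2$. Suppose a one-pass algorithm outputs, with probability at least $2/3$, a list of at most $n^{0.99}$ items containing every $(\varepsilon,\ell_2)$-heavy hitter. Then it uses*
$$\Omega\big(\varepsilon^{-2}\min\{\alpha^2,\log^2n\}\big)$$
*bits. This holds even if the algorithm has free access to its random bits, and even for strict turnstile streams of length $O(n\log n)$ with the strong $\alpha$-property.*

Together with CountSketch, this shows that the complexity is $\Theta(\varepsilon^{-2}\log^2n)$ for all $\alpha\ge\log n$. At $\alpha=\log n$, the previous lower bound was $\Omega(\varepsilon^{-2}\log n\log\log n)$.

**An Algorithm for $p<2$.** Every smaller exponent behaves like $p=1$.

**Theorem 2 (Upper bound for $p<2$).** *Fix $p\in[1,2)$. There is a one-pass algorithm that solves the $(\varepsilon,\ell_p)$-heavy hitters problem on turnstile streams with the $\ell_p$ $\alpha$-property using*
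$$O\big(\varepsilon^{-p}\log n\,\log(\alpha\log n/\varepsilon)\big)$$
*bits, including its random seeds. It also estimates every $f_i$ to within $\varepsilon\|f\|_p$.*

This matches the lower bound of [JW18, Theorem 12] when $(\log n)/\varepsilon\le\alpha\le\mathrm{poly}(n)$ and $\varepsilon^{-p}\le n^{0.99}$. Table 1 summarizes the results. For $p=2$ and $\alpha=o(\log n)$, a gap between the upper and lower bounds remains.

| | Prior upper bound | Prior lower bound | Our work |
|---|---|---|---|
| $p=1$ | $O(\log n\log(\alpha\log n))$ | $\Omega(\log n\log\alpha)$ | – |
| $1<p<2$ | $O(\min\{\log^2n,\ \mathrm{poly}(\alpha)\log n\})$ | $\Omega(\log n\log\alpha)$ | $O(\log n\log(\alpha\log n))$ |
| $p=2$ | $O(\min\{\log^2n,\ \alpha^2\log\alpha\log n\})$ | $\Omega(\log n\log\alpha)$ | $\Omega(\min\{\alpha^2,\log^2n\})$ |

*Table 1: Space in bits for constant $\varepsilon$ and $2\le\alpha\le\mathrm{poly}(n)$.*

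### 1.2 Our Techniques

**Slicing the Stream.** Our starting point is the work of Lin, Nguyen, Swartworth and Woodruff [LNSW25]. Following [BCIW16, BCI+17], they save a $\log n$ factor in insertion-only streams by cutting the stream with an $F_2$ tracker. Different pieces are spent on different linear measurements, so few full-precision counters are open at once.

We apply this idea to the gross counts $g$, which form an insertion-only stream. We cut the stream into about $N$ *slices* of equal $\ell_2$ norm. Each CountSketch row measures a random $1/\log n$ fraction of the slices, and sleeps in rounded form during the others. Skipping slices adds variance proportional to the sum of the squared slice norms. By superadditivity this sum is $O(N^{1-2/p}\|g\|_p^2)$. For $p<2$, a value $N=\mathrm{poly}(\alpha\log n/\varepsilon)$ makes it negligible, and a sleeping counter needs only $O(\log N)$ bits. For $p=2$, the bound does not decay.

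**Overlaying Scales.** For streams with forget requests, [LNSW25] prove lower bounds by overlaying many instances and erasing all but one. Independent copies of one instance do not suffice for us, since a linear sketch cancels deleted copies for free. We instead overlay noise at $\Theta(\log n)$ different *time scales*.

Every scale contributes equally to $F_2$, so the overlay needs only a small $\alpha$. A chain rule shows that an algorithm with $S$ bits devotes only $O(S/\log n)$ of them to some scale. We plant a heavy item, the *needle*, at that scale, and delete enough of the noise to make it heavy.

**Masking the Needle.** This alone is not enough, because an algorithm can notice the needle and then concentrate on it. That is how insertion-only algorithms learn $\log n$ bits of its identity so cheaply. We prevent this with a *mask* of singletons that is also deleted at the end.

When $S\ll\alpha^2/\varepsilon^2$, the sequence of memory states is nearly independent of the needle, and all information about it lies in the correlation between those states and the deletions. We bound that information through an intermediate distribution that is close to both the planted and the unplanted experiment.

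### 1.3 Related Work

The turnstile lower bound [JST11] and its bounded-deletion version [JW18] stack vectors with geometrically increasing weights. Only $O(\log\alpha)$ such weights fit under the $\alpha$-property.

Adding up information across time scales comes from Braverman, Garg and Woodruff [BGW20] and from the $F_2$ lower bound of Braverman and Zamir [BZ25]. The analysis of our mask is a form of the information bound for multi-party disjointness [BJKS04]. Randomly thinning the planted item follows Kamath, Price and Woodruff [KPW21], and was combined with multiple scales for $F_2$ estimation in [SWZ26].

On the algorithmic side, feeding a sampled stream to CountSketch is due to [JW18], who sample updates where we sample slices. Rounded sketch counters appear in [JW19]. Velusamy and Yu [VY25] share full-precision registers over time to find heavy hitters in partially random insertion-only streams.

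### 1.4 Road Map

Section 2 collects definitions and tools. Section 3 proves Theorem 2, and Section 4 proves Theorem 1.

## 2 Preliminaries

**Streaming Model.** Streams have length at most $m=\mathrm{poly}(n)$, and $n$ is sufficiently large. The algorithm knows $n,m,\alpha$ and $\varepsilon\ge1/n$. A stream is *strict* if $f\ge0$ at all times.

**Heavy Hitters.** The $(\varepsilon,\ell_p)$-heavy hitters problem asks for a set that, with probability $2/3$, contains every $i$ with $|f_i|\ge\varepsilon\|f\|_p$ and no $i$ with $|f_i|<\frac\varepsilon2\|f\|_p$. For $p=2$ such a set has at most $4/\varepsilon^2$ elements, so Theorem 1 applies to this problem.

**Algorithmic Tools.** We use three known results.

**Lemma 3 ($F_2$ tracking, [BCI+17]).** *On an insertion-only stream, $O(\log n\log(1/\delta))$ bits suffice to maintain an estimate of the current $F_2=\|f\|_2^2$ whose additive error, with probability $1-\delta$, never exceeds $1/9$ of the final $F_2$.*

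**Lemma 4 (Expander walks, [Gil98]).** *One can store and generate strings $\sigma_1,\dots,\sigma_d\in\{0,1\}^s$ in $O(s+d)$ bits so that, for every set of density at most $1/20$, more than $d/10$ of the strings lie in that set with probability $2^{-\Omega(d)}$.*

**Lemma 5 (Norm estimation, [KNW10]).** *For fixed $p\in[1,2)$, $O(\log n)$ bits suffice to estimate $\|f\|_p$ within a factor $1\pm0.1$ with probability $0.9$ in a turnstile stream.*

**Information Theory.** Entropy and divergence are measured in nats. Let $\psi(x)=x\ln x-x+1$. This function is convex and nonnegative, and $D(P\|Q)=\mathbb E_Q\,\psi(dP/dQ)$. Comparing second derivatives gives
$$x-1-\ln x\le2\psi(x)\qquad\text{for }x\ge1/2.\tag{1}$$
For any event $E$, we use Pinsker's inequality $|P(E)-Q(E)|\le\sqrt{D(P\|Q)/2}$ and the data processing bound
$$D(P\|Q)\ge P(E)\ln\frac1{Q(E)}-\ln2.\tag{2}$$

## 3 $\ell_p$ Heavy Hitters for $p\in[1,2)$

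Let $C$ be a large constant. We use $d=\lceil C\log n\rceil$ rows of $w$ buckets, where $w$ is the least power of two above $C\varepsilon^{-p}$. Set
$$N=\Big\lceil(C\alpha^2d/\varepsilon^2)^{p/(2-p)}\Big\rceil,\qquad T=N(\lceil\log_2m\rceil+2).$$
Since $N\ge d$, both $\log N$ and $\log T$ are $O(\log(\alpha\log n/\varepsilon))$.

### 3.1 Slicing the Stream

We keep a threshold $\theta$, which starts at $1$ and doubles after every $N$ slices. At the start of a slice, we launch a fresh tracker from Lemma 3 with $\delta=1/(100T)$ and feed it every update as an insertion. The slice ends when the estimate reaches $2\theta^2$.

Write $f^{(b)}$, $g^{(b)}$ and $\theta_b$ for the net counts, gross counts and threshold of slice $b$. Let $\theta_*$ be the last threshold.

**Lemma 6.** *With probability $0.99$, there are at most $T$ slices and each has $\|f^{(b)}\|_2\le3\theta_b$. On this event, if the stream has more than $N$ updates, then*
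$$\theta_*\le2N^{-1/p}\|g\|_p\qquad\text{and}\qquad\sum_b\|f^{(b)}\|_2^2\le48N^{1-2/p}\|g\|_p^2 .$$

*Proof.* Fix the start of a slice. Apply Lemma 3 to the subsequent updates until their gross $\ell_2$ norm first reaches $2\theta$, or the stream ends. That norm is at most $2\theta+1\le3\theta$, so the tracker errs by at most $\theta^2$. Hence the slice has $\|f^{(b)}\|_2\le\|g^{(b)}\|_2\le3\theta_b$, and if it is completed then $\|g^{(b)}\|_2\ge\theta_b$.

By a union bound, this holds for the first $T$ slices with probability $0.99$. A completed slice has $\theta_b\le m$, so there are no further slices.

Suppose $\theta_*\ge2$. Then $N$ completed slices have $\|g^{(b)}\|_p\ge\|g^{(b)}\|_2\ge\theta_*/2$. The function $\|\cdot\|_p^p$ is superadditive on nonnegative vectors, so $\|g\|_p^p\ge N(\theta_*/2)^p$. If instead $\theta_*=1$, the same inequality follows from $\|g\|_p^p\ge\|g\|_1>N$.

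Finally, the thresholds grow geometrically, so $\sum_b9\theta_b^2\le12N\theta_*^2$. This gives the last bound. ∎

### 3.2 The Sketch

Row $r$ has a seed $\sigma_r$ of $O(\log n)$ bits, generated by Lemma 4. A uniform seed specifies two independent functions $h_r:[n]\to[w]$ and $s_r:[n]\to\{\pm1\}$, each pairwise independent. Figure 1 gives the algorithm.

> **Initialize** a $d\times w$ table $A$ to zero.
>
> **At the start of a slice:** wake each row independently with probability $1/d$. Give each awake row $r$ exact accumulators $z[r,1],\dots,z[r,w]$, set to zero.
>
> **On update $(i,\Delta)$:** for each awake row $r$, add $s_r(i)\Delta$ to $z[r,h_r(i)]$.
>
> **At the end of a slice, or of the stream:**
> 1. For each accumulator with $|z[r,\beta]|\le30\sqrt T\,\theta$, add $d\cdot z[r,\beta]$ to $A[r,\beta]$ and round to the nearest multiple of $\theta/(4N)$.
> 2. Release all accumulators. If $\theta$ doubles, round all of $A$ to the new grid.
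>
> **Output:** $\hat f_i=\operatorname{median}_r\ s_r(i)\,A[r,h_r(i)]$.

*Figure 1: CountSketch with sleeping rows.*

**Lemma 7.** *Fix a slicing that satisfies Lemma 6 on a stream with more than $N$ updates, and fix an item $i$. At least $19/20$ of all seeds have the following property. A row with that seed estimates $f_i$ to within $\varepsilon\|f\|_p$ with probability $0.99$ over its wake-up coins.*

*Proof.* For a uniform seed with functions $h,s$, let
$$y_b=s(i)\sum_{i':\,h(i')=h(i)}s(i')f^{(b)}_{i'} .$$
Call the seed *good* if

- (a) $|\sum_by_b-f_i|\le\varepsilon\|f\|_p/3$;
- (b) $\sum_by_b^2\le100\sum_b\|f^{(b)}\|_2^2$;
- (c) $|y_b|\le30\sqrt T\,\theta_b$ for every $b$.

Condition (a) is the usual CountSketch guarantee. Put $k=\lceil\varepsilon^{-p}\rceil$. One of the $k$ largest other coordinates collides with $i$ with probability at most $k/w$. The remaining coordinates are at most $k^{-1/p}\|f\|_p$ in magnitude, so their squares sum to at most $k^{1-2/p}\|f\|_p^2$. They contribute variance at most $(k/w)\varepsilon^2\|f\|_p^2$. Thus (a) fails with probability at most $10k/w\le0.01$.

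Since $\mathbb E\,y_b^2\le\|f^{(b)}\|_2^2\le9\theta_b^2$, Markov's inequality shows that (b) and (c) each fail with probability at most $0.01$.

Now fix a good seed, and let $\chi_b$ indicate that the row is awake in slice $b$. By (c), the row's estimate is $\sum_bd\chi_by_b$ plus rounding error. This sum has mean $\sum_by_b$. By (b), Lemma 6 and the $\alpha$-property, its variance is at most
$$d\sum_by_b^2\le4800\,d\,N^{1-2/p}\alpha^2\|f\|_p^2\le\frac{4800}{C}\,\varepsilon^2\|f\|_p^2 .$$
So it is within $\varepsilon\|f\|_p/3$ of its mean with probability $0.99$.

An entry is rounded at most $N+1$ times per threshold $\theta$, each time by at most $\theta/(8N)$. The total rounding error is therefore at most $\theta_*\le2\alpha N^{-1/p}\|f\|_p\le\varepsilon\|f\|_p/3$. Adding the three errors proves the lemma. ∎

*Proof of Theorem 2.* The slicing is independent of the seeds and the wake-up coins, so we may condition on Lemma 6. Fix $i$. By Lemma 4, at least $0.9d$ seeds are good, except with probability $2^{-\Omega(d)}$. The rows use independent wake-up coins, so Lemma 7 and a Chernoff bound give $|\hat f_i-f_i|\le\varepsilon\|f\|_p$ except with probability $n^{-2}$. We take a union bound over $i$.

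For streams with at most $N$ updates, we answer from a second, exact table with the same seeds. Its entries need $O(\log N)$ bits, condition (a) gives its correctness, and we discard it if update $N+1$ arrives.

We now bound the space.

- Each entry of $A$ is a multiple of $\theta/(4N)$ of magnitude $O(Nd\sqrt T\,\theta)$. The tables take $O(dw\log N)$ bits.
- A slice has $x$ or more awake rows with probability at most $1/x!$. With probability $0.99$, no slice has more than $O(\log T)$ of them, and we abort otherwise. The accumulators take $O(w\log n\log T)$ bits.
- The tracker and the seeds take $O(\log n\log T)$ bits.

The total is as claimed. To report heavy hitters, run the sketch with accuracy $\varepsilon/10$ and obtain an estimate $F$ of $\|f\|_p$ from Lemma 5. Output every $i$ with $|\hat f_i|\ge\frac34\varepsilon F$. The overall failure probability is below $1/3$. ∎

## 4 Lower Bound for $\ell_2$ Heavy Hitters

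Fix an algorithm as in Theorem 1 that uses $S$ bits. On streams longer than it allows, we extend its behavior arbitrarily. Increasing $\alpha$ only enlarges the class of streams, so we may assume $\alpha\le\log n$. Set
$$a=\Big\lfloor\frac{\alpha+1}2\Big\rfloor,\qquad k=(1600\varepsilon)^{-2},\qquad K=a^2k .$$
Here $k$ and $K$ need not be integers. Let $\tau$ be the largest power of two with $K\tau^2\le n$, and let $J=\min\{a^2,\log_2\tau-12\}$. Our assumptions give $\log\tau=\Omega(\log n)$. It therefore suffices to prove
$$S\ge K/100\qquad\text{or}\qquad S=\Omega(kJ\log n).\tag{3}$$

### 4.1 The Noise and the Choice of Scale

The insertions arrive in $\tau$ *rounds*. Each round holds a multiset of *copies* of items. We present them in sorted order, with $a$ insertions per copy.

Let $M_t$ be the memory after round $t$. We supply the algorithm's fresh coins on a separate tape for each round and for the deletion phase. Then $M_t$ is a function of $M_{t-1}$, the contents of round $t$, and the random bits.

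A *level-$j$ burst* of item $i$ starting at round $s$ covers rounds $s,\dots,s+2^j-1$, truncated at $\tau$. It places a copy of $i$ in each covered round independently with probability $1/2$.

For every item, starting round and level $j\in\{0,\dots,J\}$, the *noise* contains an independent Poisson number of such bursts, with mean
$$\pi_0=\frac{K\tau}n,\qquad\pi_j=\frac{k\tau}{4^jn}\quad(j\ge1).$$
We call the level-0 noise the *mask*. The next lemma measures the effect of one extra burst.

**Lemma 8.** *Let $\mathcal B$ contain $Z_i\sim\mathrm{Poisson}(\lambda)$ bursts of each item $i$, independently, with i.i.d. starting rounds and coins. Let $\mathcal R$ be independent of $\mathcal B$. Let $M$ be a function of $\mathcal R$, the multiset $\mathcal B$, and further independent randomness. Put $\Lambda_i=\mathbb E[Z_i\mid\mathcal R,M]/\lambda$.*

*Then adding one more independent burst of $i$ to $\mathcal B$ multiplies the conditional law of $M$ given $\mathcal R$ by $\Lambda_i$. Moreover,*
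$$\frac1n\sum_i\mathbb E\,\psi(\Lambda_i)\le\frac{I(M;\mathcal B\mid\mathcal R)}{n\lambda}.$$

*Proof.* The first claim follows from $\Pr[Z_i+1=z]=\frac z\lambda\Pr[Z_i=z]$.

For the second, independence gives $I(M;\mathcal B\mid\mathcal R)\ge\sum_iI(M;Z_i\mid\mathcal R)$. The $i$th term is the expected divergence from $\mathrm{Poisson}(\lambda)$ of the law of $Z_i$ given $(\mathcal R,M)$. Any law $\nu$ on the nonnegative integers with mean $\lambda x$ satisfies
$$D(\nu\,\|\,\mathrm{Poisson}(\lambda))=D(\nu\,\|\,\mathrm{Poisson}(\lambda x))+\lambda\psi(x)\ge\lambda\psi(x).$$
Taking $x=\Lambda_i$ completes the proof. ∎

Now run the algorithm on the noise alone. For $t\in(\tau/2,\tau]$ and $1\le j\le J$, let $\mathcal B_j(t)$ be the level-$j$ bursts that start in $(t-2^{j+1},t-2^j]$. They all end before round $t$.

Let $\mathcal R_j(t)$ consist of the algorithm's random bits and all noise *except* $\mathcal B_1(t),\dots,\mathcal B_j(t)$. Define
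$$I_j(t)=I\big(M_t;\mathcal B_j(t)\mid\mathcal R_j(t)\big).$$

**Lemma 9 (A neglected scale).** *There are a level $j\ge1$ and rounds $t_1<\dots<t_q$, spaced $2^{j+1}$ apart with $q=\tau/2^{j+2}$, such that $\sum_rI_j(t_r)\le qS/J$.*

*Proof.* We have $\mathcal R_{j-1}(t)=(\mathcal R_j(t),\mathcal B_j(t))$, where $\mathcal R_0(t)$ includes all the noise. Hence
$$I_j(t)=H(M_t\mid\mathcal R_j(t))-H(M_t\mid\mathcal R_{j-1}(t)).$$
The sum over $j$ telescopes to at most $S$ for every $t$. So some $j$ has average at most $S/J$ over $t\in(\tau/2,\tau]$. Some residue class modulo $2^{j+1}$ in this range then has average at most $S/J$ as well. ∎

Fix these $j$ and $t_r$. They depend on the algorithm but not on its random bits. Put $t_0=t_1-2^{j+1}$, and call $(t_{r-1},t_r]$ the $r$th *window*. Note that $q\ge2^{10}$.

### 4.2 The Hard Stream

Call the bursts in $\mathcal B_1(t_r),\dots,\mathcal B_j(t_r)$ *kept*, for $r=1,\dots,q$. Each kept burst lies inside its own window. The hard stream has three parts.

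1. **Noise.** Generate the noise as above.
2. **Needle.** Choose $h\in[n]$ uniformly. In each window $r$, independently with probability $1/2$, add a level-$j$ burst of $h$ whose start is uniform in $(t_r-2^{j+1},t_r-2^j]$.
3. **Deletions.** After round $\tau$, go through the copies in noise bursts that are not kept, in sorted order. For each copy, delete $a-1$ of its $a$ insertions.

**Lemma 10.** *The stream is strict and has the strong $\alpha$-property. With probability at least $0.94$, it has length $O(n\log n)$ and $h$ is an $(\varepsilon,\ell_2)$-heavy hitter.*

*Proof.* Let the vector $u$ count the copies in kept bursts, and let $v$ count the other noise copies. Let $y$ be the number of needle copies. Then
$$f=a(u+ye_h)+v,\qquad g=a(u+ye_h)+(2a-1)v\le\alpha f .$$
This proves the first claim.

Consider a Poisson family of bursts of one item. The mean and variance of its number of copies are both at most the expected sum $\mu$ of the squared burst lengths. So its second moment is at most $\mu+\mu^2$. For all the noise and for the kept bursts, respectively,
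$$\mu\le\frac{(K+Jk)\tau^2}n\le\frac{2K\tau^2}n\le2,\qquad\mu=q\sum_{j'=1}^j2^{j'}\pi_{j'}4^{j'}\le\frac{k\tau^2}{2n}\le1 .$$
Thus $\mathbb E\|u+v\|_2^2\le6K\tau^2$ and $\mathbb E\|u\|_2^2\le k\tau^2$.

By Markov's inequality, with probability $0.96$ we have both $\|u+v\|_2^2\le300K\tau^2$ and $\|u\|_2^2\le50k\tau^2$. In that case
$$\|au+v\|_2\le25a\sqrt k\,\tau=\frac{a\tau}{64\varepsilon},$$
and the stream length is at most $2a(\|u+v\|_2^2+\tau)=O(n\log n)$.

The count $y$ is a sum of $q$ independent terms in $[0,2^j]$, and its mean is $q2^j/4=\tau/16$. By Chebyshev's inequality, $y\ge\tau/32$ except with probability $16/q<0.02$. When all these bounds hold,
$$\varepsilon\|f\|_2\le\varepsilon ay+a\tau/64\le ay\le f_h. \qquad ∎$$

### 4.3 Bounding the Information About the Needle

Let $P$ denote the experiment above. Let $Q$ denote the same experiment in which $h$ is drawn but its bursts are not inserted. We record the following variables.

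- $\mathcal C$ consists of $h$, the algorithm's random bits, all noise bursts of level at least $1$ that are not kept, and the mask outside the windows.
- $V_r$ is the mask inside window $r$.
- $Y_r=M_{t_r}$ is the memory at the end of window $r$. The state $Y_0$ is determined by $\mathcal C$.

These variables determine the rounds after $t_q$ and all the deletions, so they determine the output. We regard $P$ and $Q$ as laws of $(\mathcal C,V_1,Y_1,\dots,V_q,Y_q)$.

The variable $\mathcal C$ has the same law under $P$ and $Q$. Given $\mathcal C$, the windows use independent masks, kept bursts and needle bursts. Hence, in both experiments, the law of $(V_r,Y_r)$ given $\mathcal C$ and the earlier pairs depends only on $\mathcal C$ and $Y_{r-1}$.

Let $L_r$ be the likelihood ratio of this step under $P$ relative to $Q$. Let
$$\bar L_r=\mathbb E_Q[L_r\mid\mathcal C,Y_{r-1},Y_r]$$
be the corresponding ratio for $Y_r$ alone. The needle skips the window with probability $1/2$, so $L_r\ge1/2$ and $\bar L_r\ge1/2$.

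**Lemma 11 (The needle is faint).** $\displaystyle\sum_r\mathbb E_Q\,\psi(L_r)\le\frac S{8kJ}$.

*Proof.* Apply Lemma 8 under $Q$, with
$$\mathcal B=\mathcal B_j(t_r),\qquad\mathcal R=\mathcal R_j(t_r),\qquad M=Y_r,\qquad\lambda=2^j\pi_j .$$
The variable $\mathcal R$ determines $Y_{r-1}$, $V_r$, and all of $\mathcal C$ other than $h$. The only other noise that affects window $r$ consists of its kept bursts, which are independent of $\mathcal R$. So the law of $Y_r$ given $\mathcal R$ is exactly its law given $(\mathcal C,Y_{r-1},V_r)$, with or without an extra burst of a fixed item.

With probability $1/2$ the needle adds the extra burst of Lemma 8, and otherwise it adds nothing. Hence $L_r=(1+\Lambda_h)/2$. Since $\psi$ is convex and $h$ is uniform and independent of the run,
$$\mathbb E_Q\,\psi(L_r)\le\frac1{2n}\sum_i\mathbb E\,\psi(\Lambda_i)\le\frac{2^jI_j(t_r)}{2k\tau}.$$
Sum over $r$, and use Lemma 9 and $q2^j=\tau/4$. ∎

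Write $P'$ and $Q'$ for the laws of $(\mathcal C,Y_1,\dots,Y_q)$, in which the mask inside the windows is hidden.

**Lemma 12 (The needle is never noticed).** $D(Q'\|P')\le2S/K$.

*Proof.* The divergence can only grow if we also reveal the kept bursts, every state $M_t$, and the needle's *schedule*. The schedule lists the rounds covered by needle bursts, but not their per-round coins. Under $Q$, we draw it independently of everything else.

Given $\mathcal C$, the kept bursts and the schedule, the states $M_t$ form a Markov chain in both experiments. The transitions agree in rounds outside the schedule. In a scheduled round $t$, the transition under $P$ is obtained by adding one level-0 burst of $h$.

Apply Lemma 8 with $M=M_t$ and $\lambda=\pi_0$. Take $\mathcal B$ to be the mask of round $t$, and take $\mathcal R$ to be the random bits and all other noise. The likelihood ratio $\ell_t$ of the transition with the extra burst then satisfies
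$$\mathbb E_Q\,\psi(\ell_t)\le\frac S{n\pi_0}=\frac S{K\tau}.$$
The extra burst is empty with probability $1/2$, so $\ell_t\ge1/2$. By the chain rule and (1),
$$D(Q'\|P')\le\sum_{t=t_0+1}^{t_q}\mathbb E_Q[\ell_t-1-\ln\ell_t]\le\frac{2S}K. \qquad ∎$$

We now combine the two lemmas through a single distribution.

**Lemma 13 (An intermediate distribution).** *There is a law $\widetilde P$ with*
$$D(\widetilde P\|P)\le\frac{2S}K\qquad\text{and}\qquad D(\widetilde P\|Q)\le\frac S{4kJ}.$$

*Proof.* Under both $P$ and $Q$, the masks $V_r$ are conditionally independent given $(\mathcal C,Y_1,\dots,Y_q)$. The conditional law of $V_r$ depends only on $(\mathcal C,Y_{r-1},Y_r)$, and its likelihood ratio under $P$ relative to $Q$ is $L_r/\bar L_r$.

Define $\widetilde P$ by drawing $(\mathcal C,Y_1,\dots,Y_q)$ from $Q'$ and then drawing the masks from their conditional laws under $P$. Then $D(\widetilde P\|P)=D(Q'\|P')$, which Lemma 12 bounds.

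For the second inequality, we use $\bar L_r\ge1/2$:
$$
\begin{aligned}
D(\widetilde P\|Q)&=\sum_r\mathbb E_Q\,\psi(L_r/\bar L_r)\le2\sum_r\mathbb E_Q\big[\bar L_r\,\psi(L_r/\bar L_r)\big]\\
&=2\sum_r\big(\mathbb E_Q\,\psi(L_r)-\mathbb E_Q\,\psi(\bar L_r)\big)\le2\sum_r\mathbb E_Q\,\psi(L_r).
\end{aligned}
$$
Lemma 11 finishes the proof. ∎

*Proof of Theorem 1.* Let $E$ be the event that the output list has at most $n^{0.99}$ items and contains $h$. By Lemma 10, $P(E)\ge0.94\cdot\frac23>0.6$. Under $Q$ the output is independent of $h$, so $Q(E)\le n^{-0.01}$.

Suppose $S<K/100$. By Lemma 13 and Pinsker's inequality, $\widetilde P(E)\ge P(E)-\sqrt{S/K}\ge1/2$. Then (2) and Lemma 13 give
$$\frac S{4kJ}\ge D(\widetilde P\|Q)\ge\frac{\ln n}{200}-\ln2 .$$
This proves (3). Since $K=\Omega(\alpha^2/\varepsilon^2)$ and $J=\Omega(\min\{\alpha^2,\log n\})$, the theorem follows. ∎

**Corollary 14.** *Let $\alpha\ge\log n$ and $n^{-0.49}\le\varepsilon\le1/2$. On streams with the $\ell_2$ $\alpha$-property, each of the following tasks has space complexity $\Theta(\varepsilon^{-2}\log^2n)$ at success probability $2/3$:*

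1. *solving the $(\varepsilon,\ell_2)$-heavy hitters problem;*
2. *estimating all coordinates to within $\frac\varepsilon4\|f\|_2$.*

*Proof.* CountSketch [CCF04], together with a standard estimate of $\|f\|_2$, gives both upper bounds. The first lower bound is Theorem 1. For the second, the $\lceil4/\varepsilon^2\rceil$ largest estimates in absolute value include every heavy hitter, so Theorem 1 applies again. ∎
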